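\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{conjecture}[theorem]{\indent\sc Conjecture}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
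\newcommand{\fX}{\mathfrak{X}}
\newcommand{\et}{\text{\it \'{e}t}}
\newcommand{\fg}{\text{\it fg}}
\newcommand{\Wc}{\text{\it W,c}}
\newcommand{\RHom}{R\!\Hom}
\newcommand{\RGh}{R\widehat{\Gamma}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\DZ}{{\mathbf{D}(\ZZ)}}

\title{\uppercase{A short construction of Weil-\'{e}tale cohomology in negative weights}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beshenov (2020) defined Weil-\'{e}tale cohomology $H^i_\Wc(X,\ZZ(n))$ for all
arithmetic schemes $X$ and all $n<0$, under a finite generation conjecture. His
construction rests on two theorems: a duality, and the fact that the comparison
morphism to the cohomology of $X(\CC)$ is torsion. We give shorter proofs of
both. The first is obtained from Geisser's duality for constant coefficients on
an affine space over $X$. The second follows from proper base change, without
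Frobenius eigenvalues and without any conjecture, and in a sharper form: the
comparison morphism is killed by $2$.
\end{abstract}

\section{Introduction}

Weil-\'{e}tale cohomology was proposed by Lichtenbaum \cite{L05,L09} as a means
of describing special values of zeta functions, and was developed over finite
fields by Geisser \cite{G04}. For proper regular schemes over $\ZZ$,
Weil-\'{e}tale complexes were built out of arithmetic duality by Morin
\cite{Morin} in weight $0$, and by Flach and Morin \cite{FM} in all weights.
Beshenov \cite{B} showed that in weights $n<0$ neither properness nor
regularity is needed. Applications to zeta-values are given in \cite{B2}.

The purpose of this note is to give simpler proofs of the two main theorems of
\cite{B}, and to recover the Weil-\'{e}tale complex from them. Both proofs turn
on one feature of the coefficients $\ZZ(n)$ for $n<0$: their $p$-primary part
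vanishes in characteristic $p$. This identifies $\QQ/\ZZ(n)$ with the compactly
supported cohomology of affine space, which gives the duality. It also forces
the pullback to the complex fiber to be zero, which gives the second theorem.
No result of \cite{B} is used.

\subsection*{Notation and conventions}

The objects are those of \cite{B}, and we keep the notation used there.

\paragraph{Arithmetic schemes.}
An \textbf{arithmetic scheme} is a separated morphism of finite type
$f\colon X\to\Spec\ZZ$. We fix an open immersion $j\colon X\to\fX$ with $\fX$
proper over $\ZZ$, and write $j_p\colon X[1/p]\to X$ for the inclusion.

\paragraph{Complexes.}
We work in the derived category $\DZ$ of abelian groups, and put
$K^D=\RHom(K,\QQ/\ZZ)$. A complex with finitely generated cohomology groups is
\textbf{perfect} if almost all of them vanish. It is \textbf{almost perfect} if
they vanish in degrees $\ll0$ and are $2$-torsion in degrees $\gg0$.

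\paragraph{\'{E}tale cohomology.}
Let $G_\RR=\Gal(\CC/\RR)=\{1,\sigma\}$, and let $\RGh(G_\RR,-)$ denote Tate
cohomology. For a bounded complex $\cF$ of torsion sheaves on $X_\et$, put
\[ R\Gamma_c(X_\et,\cF)=R\Gamma(\fX_\et,j_!\cF)=R\Gamma((\Spec\ZZ)_\et,Rf_!\cF). \]
The modified version is defined by the distinguished triangle
\begin{equation}\label{eq:modified}
\RGh_c(X_\et,\cF)\to R\Gamma_c(X_\et,\cF)\to\RGh(G_\RR,(Rf_!\cF)_\CC),
\end{equation}
where the subscript $\CC$ means the stalk at $\Spec\CC$; see \cite[\S2]{GS}. It
depends only on $Rf_!\cF$. The cohomology groups of all three terms commute with
filtered colimits of sheaves. For $n<0$ the coefficients of interest are
\[ \QQ/\ZZ(n)=\bigoplus_p j_{p!}\,\QQ_p/\ZZ_p(n),\qquad
   \ZZ(n)=\QQ/\ZZ(n)[-1], \]
where $\QQ_p/\ZZ_p(n)=\varinjlim_a\mu_{p^a}^{\otimes n}$ on $X[1/p]$.

\paragraph{$G_\RR$-equivariant cohomology of $X(\CC)$.}
On $X(\CC)$, the symbols $\ZZ(n)$, $\QQ(n)$, $\QQ/\ZZ(n)$ stand for the constant
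equivariant sheaves $(2\pi i)^n\ZZ$, $(2\pi i)^n\QQ$ and their quotient. The
exponential identifies the last one with the pullback of the \'{e}tale sheaf of
the same name. We write
$R\Gamma_c(G_\RR,X(\CC),-)=R\Gamma(G_\RR,R\Gamma_c(X(\CC),-))$. Equivariant
pullback from $\fX_\et$ to $\fX(\CC)$ gives
\[ v_\infty^*\colon R\Gamma_c(X_\et,\QQ/\ZZ(n))\to
   R\Gamma_c(G_\RR,X(\CC),\QQ/\ZZ(n)). \]
Composing $v_\infty^*[-1]$ with the boundary $\QQ/\ZZ(n)[-1]\to\ZZ(n)$ on
$X(\CC)$ gives
\[ u_\infty^*\colon R\Gamma_c(X_\et,\ZZ(n))\to R\Gamma_c(G_\RR,X(\CC),\ZZ(n)). \]

\paragraph{Motivic cohomology.}
For $n\le0$, let $\ZZ^c(n)=z_n(-,-\bullet)[2n]$ be Bloch's cycle complex on
$X_\et$, indexed by dimension as in \cite{G10}. Its hypercohomology is computed
with $K$-injective resolutions.

\subsection*{Assumptions}

Throughout, $X$ is an arithmetic scheme and $n<0$. The following hypothesis is
in force only where it is mentioned.

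\begin{conjecture}
$\mathbf{L}^c(X_\et,n)$: every group $H^i(X_\et,\ZZ^c(n))$ is finitely generated.
\end{conjecture}

Besides the basic theorems of \'{e}tale cohomology \cite{SGA4}, we quote two
published results on cycle complexes. Both are needed for
Theorem~\ref{thm:I} only.

\begin{itemize}
\item[(D)] \emph{Geisser's duality in weight $0$} \cite[Theorem~7.8]{G10}; see
also \cite[\S4]{GS}. For a constructible sheaf $\cF$ on an arithmetic scheme
$Y$, the groups $\widehat H^i_c(Y_\et,\cF)$ are finite, and there is an
isomorphism, natural in $\cF$,
\[ \RHom_Y(\cF,\ZZ^c(0))\cong\RGh_c(Y_\et,\cF)^D[-2]. \]

\item[(H)] \emph{Homotopy invariance} \cite[Lemma~5.11]{Morin}. For $r\ge0$,
flat pullback of cycles induces an isomorphism
\[ R\Gamma(X_\et,\ZZ^c(-r))[2r]\cong R\Gamma((\Aff^r_X)_\et,\ZZ^c(0)). \]
\end{itemize}

Statement (D) is also the deep input of \cite{B}, and we do not reprove it.
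Statement (H) involves no duality. It is Bloch's homotopy invariance of higher
Chow groups, carried to the \'{e}tale site by the descent theorems of
\cite[\S\S3, 7]{G10}. The Beilinson--Lichtenbaum conjecture assumed in
\cite{G10} is now a theorem of Rost and Voevodsky.

\subsection*{Main results}

\begin{maintheorem}\label{thm:I}
If $\mathbf{L}^c(X_\et,n)$ holds, then there is an isomorphism in $\DZ$
\[ \RGh_c(X_\et,\ZZ(n))\cong\RHom(R\Gamma(X_\et,\ZZ^c(n)),\QQ/\ZZ[-2]). \]
\end{maintheorem}

\begin{maintheorem}\label{thm:II}
For every arithmetic scheme $X$ and every $n<0$, one has $2u_\infty^*=0$ in
$\DZ$.
\end{maintheorem}

The first statement is \cite[Theorem~I]{B}. The second sharpens
\cite[Theorem~II]{B}, which asserts that some nonzero integer kills
$u_\infty^*$. The proof given there relies on $\mathbf{L}^c(X_\et,n)$ through
\cite[Proposition~4.2]{B}, whereas ours is unconditional. The constant $2$ is
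optimal (Remark~\ref{rem:sharp}).

Under $\mathbf{L}^c(X_\et,n)$, Theorem~\ref{thm:I} and the projection
$\QQ\to\QQ/\ZZ$ give a morphism
\[ \alpha_{X,n}\colon\RHom(R\Gamma(X_\et,\ZZ^c(n)),\QQ[-2])\to
   \RGh_c(X_\et,\ZZ(n))\to R\Gamma_c(X_\et,\ZZ(n)). \]
Let $g\colon R\Gamma_c(X_\et,\ZZ(n))\to R\Gamma_\fg(X,\ZZ(n))$ be a cone of
$\alpha_{X,n}$.

\begin{corollary}\label{cor:W}
Assume $\mathbf{L}^c(X_\et,n)$, and let $d=\dim X$.
\begin{enumerate}
\item[$1)$] The cone $R\Gamma_\fg(X,\ZZ(n))$ is almost perfect, and is unique up
to a unique isomorphism of cones.

\item[$2)$] Exactly one morphism
$i_\infty^*\colon R\Gamma_\fg(X,\ZZ(n))\to R\Gamma_c(G_\RR,X(\CC),\ZZ(n))$
satisfies $i_\infty^*g=u_\infty^*$. It is killed by $2$.

\item[$3)$] The fiber $R\Gamma_\Wc(X,\ZZ(n))$ of $i_\infty^*$ is perfect, with
cohomology in degrees $[0,2d+1]$.

\item[$4)$] After tensoring with $\ZZ[1/2]$, this fiber becomes isomorphic to
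\[ \RHom(R\Gamma(X_\et,\ZZ^c(n)),\ZZ)[-1]\oplus
   R\Gamma_c(G_\RR,X(\CC),\ZZ(n))[-1]. \]
\end{enumerate}
\end{corollary}

This is the construction of \cite[\S\S5, 7]{B}, where the splitting in 4) is
obtained over $\QQ$.

\subsection*{Outline of the paper}

Theorem~\ref{thm:I} is proved in \S\ref{sec:I} and Theorem~\ref{thm:II} in
\S\ref{sec:II}; the two sections are independent. Corollary~\ref{cor:W} is
deduced in \S\ref{sec:W}, with the help of a lemma placed in
Appendix~\ref{app}. The ingredients compare with those of \cite{B} as follows.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lp{4.6cm}p{5.6cm}}
\hline
 & \textbf{this paper} & \textbf{Beshenov}\\
\hline
Theorem I & (D) for constant sheaves, (H), cohomology of $\Aff^r$ &
(D) for $j_{p!}\mu_{p^a}^{\otimes n}$, exchange formulas for $Rf^!$, purity,
comparison of cycle complexes with $\mathbb{G}_m$ and with roots of unity\\
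\hline
Theorem II & proper base change, transfer for $G_\RR$ &
Theorem I and $\mathbf{L}^c(X_\et,n)$, specialization of $\ell$-adic sheaves,
integrality of Frobenius eigenvalues\\
\hline
\end{tabular}
\end{center}

Several ideas are borrowed. Geisser passes from weight $0$ to negative weights
through $X\times\Aff^r$ over perfect fields \cite[\S\S3--4]{G10}. The definition
of $\ZZ(n)$ for $n<0$ is taken from \cite{G04,FM} and is designed to fit the
projective bundle formula, so Lemma~\ref{lem:affine} is in substance well known.
The compatibility of Weil-\'{e}tale cohomology with affine bundles is treated in
\cite{B2}. The plan of Corollary~\ref{cor:W} and the divisibility argument of
Lemma~\ref{lem:extend} come from \cite{Morin,FM,B}.

The proof of Theorem~II in \cite{B} adapts \cite[Lemma~3.25]{FM}, which studies
$\ell$-adic cohomology at a good prime $p\ne\ell$. We specialize at the prime
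$\ell$ itself, where the coefficients are zero. We have not found this argument
in the literature. It does not apply in weights $n\ge0$.

\section{Proof of Theorem~I}\label{sec:I}

Put $r=-n\ge1$, and let $\pi\colon Y=\Aff^r_X\to X$ be the projection. We move
both sides of the theorem to $Y$, where the twist disappears.

\begin{lemma}\label{lem:affine}
There is an isomorphism $R\pi_!\,\QQ/\ZZ\cong\QQ/\ZZ(n)[-2r]$ on $X_\et$.
\end{lemma}

\begin{proof}
It suffices to treat $\QQ_p/\ZZ_p$ for each prime $p$. Over $X[1/p]$, the trace
map identifies $R\pi_!\,\QQ_p/\ZZ_p$ with $\QQ_p/\ZZ_p(-r)[-2r]$; this is the
usual computation for affine space \cite[Expos\'{e}~XVIII]{SGA4}. It remains to
see that the stalks in characteristic $p$ vanish, for then
$R\pi_!\,\QQ_p/\ZZ_p$ is the extension by zero of its restriction to $X[1/p]$.

By base change, these stalks are $R\Gamma_c(\Aff^r_k,\QQ_p/\ZZ_p)$ with $k$
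algebraically closed of characteristic $p$. For all $s\ge0$ we have
$R\Gamma(\PP^s_k,\mathcal{O})=k$, so the Artin--Schreier sequence gives
$R\Gamma(\PP^s_k,\ZZ/p)=\ZZ/p$. Restriction from $\PP^r_k$ to a hyperplane is
therefore an isomorphism, and $R\Gamma_c(\Aff^r_k,\ZZ/p)=0$. The vanishing for
$\ZZ/p^a$ follows by induction, and for $\QQ_p/\ZZ_p$ by taking the colimit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
Write $C=R\Gamma(X_\et,\ZZ^c(n))$. For a finite abelian group $A$, viewed as a
constant sheaf on $Y$, adjunction and (H) give
\[ \RHom_Y(A,\ZZ^c(0))=\RHom(A,R\Gamma(Y_\et,\ZZ^c(0)))\cong\RHom(A,C)[2r]. \]
Since $A$ is perfect, $\RHom(A,C)^D=A\Lt C^D$. The groups in (D) are finite, so
we may dualize (D), and we get an isomorphism, natural in $A$,
\[ \RGh_c(Y_\et,A)\cong(A\Lt C^D)[-2r-2]. \]
The cohomology of either side commutes with filtered colimits in $A$. Taking the
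homotopy colimit along the chain $A=\frac1{k!}\ZZ/\ZZ$, we obtain the same
isomorphism for $A=\QQ/\ZZ$. By Lemma~\ref{lem:affine} and
$R(f\pi)_!=Rf_!R\pi_!$, it follows that
\[ \RGh_c(X_\et,\ZZ(n))\cong\RGh_c(Y_\et,\QQ/\ZZ)[2r-1]
   \cong(\QQ/\ZZ\Lt C^D)[-3]. \]

So far no conjecture has been used. If the groups $H^i(C)$ are finitely
generated, then $C^D$ has torsion cohomology, so $\QQ\otimes C^D\cong0$. The
triangle $\ZZ\to\QQ\to\QQ/\ZZ$ then gives $\QQ/\ZZ\Lt C^D\cong C^D[1]$. Hence
$\RGh_c(X_\et,\ZZ(n))\cong C^D[-2]$.
\end{proof}

\section{Proof of Theorem~II}\label{sec:II}

We first disregard the action of $G_\RR$.

\begin{proposition}\label{prop:zero}
Let $\cF$ be a torsion sheaf on $X_\et$ whose restriction to $X_{\FF_p}$ is zero
for some prime $p$. Then the pullback
$R\Gamma_c(X_\et,\cF)\to R\Gamma_c(X(\CC),\cF)$ is the zero morphism of $\DZ$.
\end{proposition}

\begin{proof}
Let $\mathcal{O}$ be a strict henselization of $\ZZ_{(p)}$. It is a domain
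algebraic over $\ZZ$, so it embeds in $\CC$. The pullback thus factors as
\[ R\Gamma(\fX_\et,j_!\cF)\to R\Gamma(\fX_{\mathcal{O},\et},j_!\cF)\to
   R\Gamma(\fX_{\CC,\et},j_!\cF)\to R\Gamma(\fX(\CC),j_!\cF). \]
By proper base change \cite[Expos\'{e}~XII, \S5]{SGA4}, the second term is
isomorphic to $R\Gamma(\fX_{\overline{\FF}_p,\et},j_!\cF)$. This complex is
zero, because $j_!\cF$ vanishes on the fiber of $\fX$ over $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
Let $K=R\Gamma_c(X(\CC),\QQ/\ZZ(n))$, a complex of $G_\RR$-modules. The
composite $\ZZ\xrightarrow{1+\sigma}\ZZ[G_\RR]\to\ZZ$, where the second arrow is
the augmentation, is multiplication by $2$. Applying $\RHom_{\ZZ[G_\RR]}(-,K)$,
we get morphisms
\[ R\Gamma(G_\RR,K)\xrightarrow{\mathrm{res}}K
   \xrightarrow{\mathrm{cor}}R\Gamma(G_\RR,K),\qquad
   \mathrm{cor}\circ\mathrm{res}=2. \]
The morphism $\mathrm{res}\circ v_\infty^*$ is the ordinary pullback to
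$X(\CC)$. Its source is the coproduct in $\DZ$ of the complexes
$R\Gamma_c(X_\et,j_{p!}\,\QQ_p/\ZZ_p(n))$, and it vanishes on each of them by
Proposition~\ref{prop:zero}. Therefore
$2v_\infty^*=\mathrm{cor}\circ\mathrm{res}\circ v_\infty^*=0$. As $u_\infty^*$
factors through $v_\infty^*[-1]$, also $2u_\infty^*=0$.
\end{proof}

\section{Weil-\'{e}tale complex $R\Gamma_\Wc(X,\ZZ(n))$}\label{sec:W}

Let $d=\dim X$. In this section we abbreviate
\begin{align*}
E&=R\Gamma_c(X_\et,\ZZ(n)), & \widehat E&=\RGh_c(X_\et,\ZZ(n)), &
C&=R\Gamma(X_\et,\ZZ^c(n)),\\
B&=R\Gamma(G_\RR,M), & \widehat B&=\RGh(G_\RR,M), &
M&=R\Gamma_c(X(\CC),\ZZ(n)),
\end{align*}
and we let $t\colon B\to\widehat B$ be the canonical morphism. The first two
lemmas are standard and need no conjecture.

\begin{lemma}\label{lem:infinity}
The groups $H^k(B)$ are finitely generated, and zero for $k<0$. The groups
$H^k(\widehat B)$ are finite and killed by $2$. The map $H^k(t)$ is bijective
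for $k\ge2d-1$. There is a distinguished triangle
\begin{equation}\label{eq:hatE}
\widehat E\to E\xrightarrow{\,tu_\infty^*\,}\widehat B.
\end{equation}
\end{lemma}

\begin{proof}
The variety $X_\CC$ has dimension at most $d-1$, so $M$ has finitely generated
cohomology, concentrated in degrees $[0,2d-2]$. Together with the
hypercohomology spectral sequences and the fact that $\#G_\RR$ kills Tate
cohomology, this gives the first two assertions. The fiber of $t$ is
$\ZZ\Lt_{\ZZ[G_\RR]}M$, which has no cohomology above degree $2d-2$. This gives
the third.

By base change and Artin's comparison theorem,
$(Rf_!\ZZ(n))_\CC\cong R\Gamma_c(X(\CC),\QQ/\ZZ(n))[-1]$. The boundary morphism
from this complex to $M$ has cone $R\Gamma_c(X(\CC),\QQ(n))$, whose Tate
cohomology is zero. Thus \eqref{eq:modified} becomes \eqref{eq:hatE}.
\end{proof}

\begin{lemma}\label{lem:cd}
If $\cF$ is constructible, then $\widehat H^k_c(X_\et,\cF)=0$ for $k>2d+1$.
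\end{lemma}

\begin{proof}
Consider the Leray spectral sequence with terms
$\widehat H^a_c((\Spec\ZZ)_\et,R^bf_!\cF)$. They vanish for $a>3$ by
Artin--Verdier duality \cite[II.3.1]{ADT}. They vanish for $b>2d$ because the
fibers of $f$ have dimension at most $d$. For $b>2d-2$, the constructible sheaf
$R^bf_!\cF$ has zero generic stalk, so it is supported on finitely many closed
points, and the terms with $a>1$ vanish. Hence every nonzero term has
$a+b\le2d+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:W}]
Put $V=\RHom(C,\QQ[-2])$, $P=\RHom(C,\ZZ[-1])$ and $N=R\Gamma_\fg(X,\ZZ(n))$.
Theorem~\ref{thm:I} provides a distinguished triangle $V\to\widehat E\to P$. The
octahedral axiom for $V\to\widehat E\to E$, combined with \eqref{eq:hatE}, gives
a distinguished triangle
\begin{equation}\label{eq:N}
P\to N\xrightarrow{\,s\,}\widehat B\qquad\text{with}\qquad sg=tu_\infty^*.
\end{equation}

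1) By $\mathbf{L}^c(X_\et,n)$, the groups $H^k(P)$ are finitely generated, and
by \eqref{eq:N} so are the groups $H^k(N)$. For each prime $p$ we have
$V\Lt\ZZ/p=0$, so
\[ P\Lt\ZZ/p\cong\widehat E\Lt\ZZ/p\cong\RGh_c(X_\et,j_{p!}\mu_p^{\otimes n}). \]
Let $k>2d+1$. Since $H^k(P)/p$ embeds in $H^k(P\Lt\ZZ/p)$, Lemma~\ref{lem:cd}
gives $H^k(P)/p=0$ for all $p$, and so $H^k(P)=0$. By \eqref{eq:N},
\begin{equation}\label{eq:top}
H^k(s)\text{ is surjective for }k=2d+1\text{ and bijective for }k>2d+1.
\end{equation}

Now let $k\le0$. Then $H^k(E)=0$, because $\ZZ(n)$ is a sheaf placed in degree
$1$. By \eqref{eq:hatE}, the group
$H^k(\widehat E)\cong\Hom(H^{2-k}(C),\QQ/\ZZ)$ is finite. Hence $H^{2-k}(C)$ is
finite and $H^k(V)=0$. The triangle $V\to E\to N$ shows that $H^k(N)=0$ for
$k<0$. Together with \eqref{eq:top}, this proves that $N$ is almost perfect. Any
two cones of $\alpha_{X,n}$ are related by an isomorphism of triangles, and it
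is unique by Lemma~\ref{lem:extend}.

2) By Theorem~\ref{thm:II} and Lemma~\ref{lem:extend}, there is exactly one
$i_\infty^*$ with $i_\infty^*g=u_\infty^*$. From $2i_\infty^*g=0$, the same
lemma gives $2i_\infty^*=0$.

3) Let $W$ be the fiber of $i_\infty^*\colon N\to B$. Its cohomology groups are
finitely generated and vanish in negative degrees, since this holds for $N$ and
$B$. We have $ti_\infty^*g=sg$, so $ti_\infty^*=s$ by Lemma~\ref{lem:extend}. As
$H^k(t)$ is bijective for $k\ge2d-1$, statement \eqref{eq:top} holds for
$i_\infty^*$ as well. Thus $H^k(W)=0$ for $k>2d+1$.

4) After inverting $2$, both $i_\infty^*$ and $\widehat B$ become zero. Then
$W\cong N\oplus B[-1]$, and $N\cong P$ by \eqref{eq:N}.
\end{proof}

\begin{remark}
Up to isomorphism, $W$ does not depend on the isomorphism chosen in
Theorem~\ref{thm:I}, so it is the complex defined in \cite{B}. Indeed, let $F$
be the fiber of $u_\infty^*$. The octahedral axiom for $u_\infty^*=i_\infty^*g$
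gives a triangle $F\to W\to V[1]$. Since $\RHom(\QQ/\ZZ,V)=0$ and $W$ is
perfect,
\[ W\otimes\widehat\ZZ\cong\RHom(\QQ/\ZZ,W[1])\cong\RHom(\QQ/\ZZ,F[1]). \]
Thus $u_\infty^*$ determines the groups $H^k(W)\otimes\widehat\ZZ$. These
determine the finitely generated groups $H^k(W)$, and hence $W$, up to
isomorphism.
\end{remark}

\begin{remark}\label{rem:sharp}
Let $X=\Spec\ZZ$. Then $H^k(\widehat E)=0$ for $k>4$ by Lemma~\ref{lem:cd} and a
colimit. So $H^k(tu_\infty^*)$ is bijective for $k>4$, by \eqref{eq:hatE}. Its
target $\widehat H^k(G_\RR,\ZZ(n))$ is $\ZZ/2$ when $k\equiv n\pmod 2$. Hence
$u_\infty^*$ has order exactly $2$.
\end{remark}

\appendix
\section{Some homological algebra}\label{app}

\begin{lemma}\label{lem:extend}
Let $V\to E\xrightarrow{g}N\to V[1]$ be a distinguished triangle in $\DZ$, with
$V$ a complex of $\QQ$-vector spaces. Suppose that $N$ and $K$ have finitely
generated cohomology groups. Then
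$g^*\colon\Hom_\DZ(N,K)\to\Hom_\DZ(E,K)$ is injective, and its image contains
every torsion element.
\end{lemma}

\begin{proof}
In the exact sequence
\[ \Hom_\DZ(V[1],K)\to\Hom_\DZ(N,K)\xrightarrow{g^*}\Hom_\DZ(E,K)\to\Hom_\DZ(V,K) \]
the outer groups are $\QQ$-vector spaces. So the image of $g^*$ contains the
torsion, and its kernel is divisible. Every object of $\DZ$ is both the sum and
the product of its shifted cohomology groups, whence
\[ \Hom_\DZ(N,K)\cong\prod_k\Hom(H^k(N),H^k(K))\times
   \prod_k\Ext(H^k(N),H^{k-1}(K)). \]
This is a product of finitely generated groups, and so has no nonzero divisible
subgroup.
\end{proof}

\end{document}
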